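\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

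\begin{document}

\title{Character sums for reductive groups over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a general linear or unitary group over a finite field, the irreducible character degrees add up to the number of symmetric matrices in the group. This identity is known to fail over the quotients $\cO/\varpi^r$ of a ring of $p$-adic integers. We find an asymptotic formula, as $r\to\infty$, for the sum of all irreducible characters of an arbitrary reductive group over $\cO/\varpi^r$, with no restriction on $p$. For general linear and unitary groups, the degree sum is asymptotic to a constant multiple of the number of symmetric matrices, and the constant is given by the average number of integral conjugacy classes with a given characteristic polynomial. We also obtain the limit law of the degree of a random character, and show that the degree sum is the lowest moment of the degrees which follows this law in every rank.
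\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}\footnotetext{MSC 2020: 20C15, 20G25 (14B05, 11S80)}\footnotetext{Keywords: character sums, finite local rings, unitary groups, log canonical threshold, ideal classes}}

The sum of all irreducible characters of a finite group of Lie type is often much simpler than its terms. Gow \cite{gow} and Klyachko \cite{kl} showed that for $\GL(n,\FF_q)$ its value at the identity counts the symmetric matrices in the group, and Fulman and Guralnick \cite{fg} found its other values. Thiem and Vinroot \cite{tv1,tv2} obtained the corresponding results for finite unitary groups. For a reductive group of dimension $d$ and rank $\ell$ with connected center, Kowalski \cite{kow} and Vinroot \cite{vin} gave explicit bounds of order $q^{(d+\ell)/2}$ for the degree sum, a quantity which enters the large sieve.

Much less is known when $\FF_q$ is replaced by $\ZZ/p^r$, or by a quotient $\cO/\varpi^r$ of the integers of a local field. Avni, Klopsch, Onn, and Voll \cite[Remark 1.3]{akov2} observed that the identity of Thiem and Vinroot survives for $\U(3)$ and large $p$, but apparently not for $\GL(3)$. Levy \cite{levy} found that it fails for $\U(4)$ when $r=2$. These results rest on complete lists of character degrees, which are unavailable in higher rank. To our knowledge, even the order of magnitude of the degree sum was open. Over a field, the right upper bound follows from the Cauchy--Schwarz inequality, since there are $O(q^{\ell})$ conjugacy classes. Over $\cO/\varpi^r$ there can be far more than $q^{r\ell}$ classes, and this argument is lost.

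In this paper we determine the sum asymptotically for every reductive group. We compute the degrees of most characters exactly, and we control the others by proving that the ideal of Pfaffians which defines the nonregular elements of a reductive Lie algebra has log canonical threshold greater than $1$. All residue characteristics are allowed, including $2$. For groups other than $\GL(n)$ we need $\cO$ to have characteristic zero, because we use the orbit method. The constants in our error terms depend on the group and on $\cO$.

Section \ref{pfaffians} proves the result on Pfaffians. Section \ref{groups} introduces the groups, studies centralizers modulo $\varpi^r$, and attaches an explicit positive number $D(x)$ to each regular semisimple element $x$ of the dual Lie lattice $\fg^*$.

Section \ref{sums} contains the main result, Theorem \ref{main}. Let $G_r$ be the group over $\cO/\varpi^r$, let $q$ be the size of the residue field, and let $N$ be the number of positive roots. Then for some $\delta>0$, uniformly in $g\in G_r$,
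$$\sum_{\chi\in\Irr(G_r)}\chi(g)=\frac{|G_r|}{q^{rN}}\left(\int_{\fg^*}\frac{\psi_x(g)}{D(x)}\,dx+O(q^{-\delta r})\right).$$
Here $\psi_x$ is the linear character of an abelian congruence subgroup defined by $x$, extended by zero. In particular, the degree sum is asymptotic to a positive constant times $q^{r(d+\ell)/2}$. For $\GL(n)$ and $\U(n)$, Corollary \ref{classnumber} gives
$$\lim_{r\to\infty}\frac{q^{rN}}{|G_r|}\sum_{\chi\in\Irr(G_r)}\chi(1)=\int h(f)\,df<\infty,$$
where $h(f)$ is the number of integral conjugacy classes of matrices, respectively Hermitian matrices, with characteristic polynomial $f$. Section \ref{probs} gives a probabilistic form of these results and compares the degree sum with the number of symmetric matrices. It also shows that the degree sum is a borderline case: the analogous formula for $\sum\chi(1)^s$ holds for all $s\geq1$, and for each $s<1$ it fails in all large ranks.

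\section{Pfaffians and invariant polynomials}\label{pfaffians}

In this section we recall an identity of Kostant and prove the integrability theorem on which the rest of the paper depends. We write $a\ll b$ for $a=O(b)$, and $a\asymp b$ if $a\ll b\ll a$.

\subsection{Pfaffians}

Let $\fl$ be a nonabelian reductive Lie algebra over a field of characteristic zero, or $\mathfrak{gl}_n$ over any field. Let $\ell$ be its absolute rank and $d=\ell+2N$ its dimension. Fix a nondegenerate invariant symmetric form $\langle\,,\rangle$, which for $\mathfrak{gl}_n$ is the trace form. Each $x\in\fl$ defines an alternating form
$$\omega_x(X,Y)=\langle x,[X,Y]\rangle,$$
whose radical is the centralizer of $x$. Given a basis of $\fl$, let $\Pf(x)$ be the vector of Pfaffians of the principal $2N\times2N$ submatrices of $\omega_x$. Its entries are homogeneous of degree $N$. It is nonzero exactly when $x$ is \emph{regular}, meaning that the centralizer of $x$ has dimension $\ell$.

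Let $p_1,\ldots,p_\ell$ be homogeneous generators of the invariant polynomials on $\fl$. For $\mathfrak{gl}_n$ we take the coefficients of the characteristic polynomial. Let $\Jac(x)\in\bigwedge^\ell\fl$ be the wedge product of their gradients at $x$. Using the basis, we view $\Pf(x)$ as an element of $\bigwedge^{2N}\fl^*\cong\bigwedge^\ell\fl$. The following identity is well known (see \cite{ko63,kw}).

\begin{lemma}[Kostant]\label{kostant}
$\Pf$ is a nonzero constant multiple of $\Jac$. For $\mathfrak{gl}_n$ with its standard basis, the constant is $\pm1$.
\end{lemma}
\begin{proof}
In characteristic zero, the gradients at a regular element form a basis of its centralizer \cite{ko63}. So $\Pf(x)$ and $\Jac(x)$ span the same line, and their ratio is an invertible function on the regular set. The complement of that set has codimension $3$, so the ratio is constant. For $\mathfrak{gl}_n$, both sides have integer coefficients, and at a nilpotent Jordan block of size $n$ both are nonzero modulo every prime. Thus the constant is $\pm1$, and the identity holds over $\ZZ$.
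\end{proof}

\subsection{Integrability}

\begin{lemma}\label{smallball}
Let $P\neq0$ be a homogeneous polynomial of degree $k\geq 1$ on a vector space over a non-archimedean local field. Uniformly over polynomials $Q$ of degree less than $k$, the points of a fixed bounded set at which $|P+Q|\leq u$ have volume $O(u^{1/k})$. Over $\CC$, the same holds with $O(u^{2/k})$.
\end{lemma}
\begin{proof}
Choose $y_0$ with $P(y_0)\neq0$. For every $y$, the polynomial $(P+Q)(y+ty_0)$ in $t$ has degree $k$ and leading coefficient $P(y_0)$. If its absolute value is at most $u$, then $t$ is within $O(u^{1/k})$ of one of its $k$ roots. Now apply Fubini's theorem.
\end{proof}

\begin{theorem}\label{integrable}
Let $\fl$ be a nonabelian reductive Lie algebra over a non-archimedean local field $F$ of characteristic zero. Then $|\Pf(x)|^{-t}$ is locally integrable on $\fl$ for every $t<1+1/N$.
\end{theorem}
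\begin{proof}
We first pass to $\CC$. Take a log resolution, over $F$, of the ideal generated by the entries of $\Pf$. Changing variables by this resolution shows that $|\Pf|^{-t}$ is locally integrable whenever $t$ is less than the log canonical threshold of the ideal (see \cite{vz}). The threshold is unchanged by field extension, and over $\bar F$ the Lie algebra has a model over $\mathbb{Q}$. Over $\CC$, the threshold is the supremum of the $t$ for which $|\Pf|^{-2t}$ is locally integrable (see \cite{mus}). So it suffices to prove this last integrability for complex $\fl$ and $t<1+1/N$. We may assume that $\fl$ is semisimple, and by homogeneity we may work in the unit ball.

Let $L$ be the adjoint group, with Iwasawa decomposition $L=L_cAU$, where $L_c$ is maximal compact. Let $\fb$ be the corresponding Borel subalgebra, with simple roots $\alpha_i$ and root vectors $f_i$ for $-\alpha_i$. For $b\in\mathbb{R}_{>0}^\ell$ put $f_b=\sum b_if_i$, and let $f=\sum f_i$. Kostant \cite{ko63,ko78} constructed an affine subspace $S\subset f+\fb$ such that the maps
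$$(p_1,\ldots,p_\ell):S\to\CC^\ell\qquad\text{and}\qquad\Ad:U\times S\to f+\fb$$
are isomorphisms, and such that $\pi(g,s)=\Ad(g)s$ is a submersion from $L\times S$ onto the regular set. Give $\fl$ an $L_c$-invariant Hermitian norm, $L$ the associated right invariant metric, and $S$ the metric of $\CC^\ell$. We will compute the volume of a subset of $L\times S$ in two ways.

First, write $g=kau$ according to the Iwasawa decomposition. Then
$$\pi(g,s)=\Ad(k)(f_b+y),\qquad\text{where } b_i=b_i(g)=\alpha_i(a)^{-1}\text{ and }y\in\fb.$$
The isomorphism $U\times S\to f+\fb$ of affine spaces has constant Jacobian. The modular factor in the Haar measure of $L_cAU$ is the real Jacobian of $\Ad(a)$ on $\fb$. Hence in the coordinates $(k,b,y)$, the measure on $L\times S$ is a constant multiple of
\begin{equation}\label{logform}
dk\;\frac{db_1}{b_1}\cdots\frac{db_\ell}{b_\ell}\;dy.
\end{equation}

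Second, let $x=\pi(g,s)$ have centralizer $\fz$ in $\fl$. The differential of $\pi$ is $(X,\sigma)\mapsto[X,x]+\Ad(g)\sigma$, with kernel $\fz\times0$. On the orthogonal complement of the kernel it is block triangular. The block $\fz^\perp\to[\fl,x]$ has determinant of absolute value $\asymp|\Pf(x)|^2$. The block $\CC^\ell\to\fl/[\fl,x]$ is inverse to the differential of $(p_1,\ldots,p_\ell)$, so its determinant has absolute value $\asymp|\Jac(x)|^{-1}$. By Lemma \ref{kostant}, the product is $\asymp|\Pf(x)|$. So the real Jacobian of $\pi$ in the coarea formula is $\asymp|\Pf(x)|^2$.

For regular $x$, let $\beta(x)$ be the supremum of $\min_ib_i$ over all $b$ with $x\in\Ad(L_c)(f_b+\fb)$. This function is semialgebraic, and it is locally bounded away from $0$ because $\pi$ is open. Therefore
$$\inf\{\beta(x)\ \mid\ |x|\leq1,\ |\Pf(x)|\geq\rho\}$$
is a positive semialgebraic function of small $\rho>0$. It follows that there is an $M$ for which it is at least $\rho^M$ for all small $\rho$.

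Let $Y_\rho=\{x\mid |x|\leq1,\ \rho\leq|\Pf(x)|\leq2\rho\}$. For $x\in Y_\rho$, choose $(g,s)\in\pi^{-1}(x)$ with all $b_i(g)\geq\rho^M/2$. Let $X$ run through the intersection of $\fz$ with a fixed small ball in $\fl$. The points $(\exp(X)g,s)$ fill a part of $\pi^{-1}(x)$ whose volume is $\gg1$, by right invariance. Left multiplication by elements of a fixed compact set changes the $b_i$ by bounded factors. So for a fixed $c>0$, all of these points lie in
$$\Omega_\rho=\{(g,s)\in\pi^{-1}(Y_\rho)\ \mid\ b_i(g)\geq c\rho^M\text{ for all }i\}.$$
The coarea formula now gives $\int_{Y_\rho}|\Pf|^{-2}\ll\vol(\Omega_\rho)$.

On $\Omega_\rho$, both $b$ and $y$ are bounded. The part of degree $N$ of $y\mapsto\Pf(f_b+y)$ is $\Pf(y)$, which is independent of $b$ and is not identically zero on $\fb$. By (\ref{logform}) and Lemma \ref{smallball},
$$\int_{Y_\rho}|\Pf(x)|^{-2}\,dx\ll\vol(\Omega_\rho)\ll(\log1/\rho)^\ell\,\rho^{2/N}.$$
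Multiplying by $\rho^{2-2t}$ and summing over $\rho=2^{-j}$ completes the proof.
\end{proof}

\section{The groups and their adjoint orbits}\label{groups}

Here we fix notation for the groups, show that approximate centralizers are close to true ones, and establish three facts about conjugacy classes of integral matrices.

\subsection{Groups over local rings}

Let $F$ be a non-archimedean local field with integers $\cO$, uniformizer $\varpi$, valuation $v$, and residue field $\FF_q$, so that $|\varpi|=1/q$. Let $\cG$ be a smooth affine group scheme over $\cO$ whose generic fiber is connected reductive and is not a torus. \emph{Throughout, we assume that $F$ has characteristic zero, or that $\cG=\GL(n)$.} The special fiber need not be reductive. By $\U(n)$ we mean the unitary group of the standard Hermitian form over the unramified quadratic extension $\cO'$ of $\cO$. Implied constants may depend on $\cG$ and $\cO$.

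Put $G=\cG(\cO)$ and $G_r=\cG(\cO/\varpi^r)=G/K_r$, where $K_r$ is the $r$th congruence subgroup. By smoothness,
$$|G_r|=\mu(G)q^{rd},\qquad\text{where}\quad\mu(G)=q^{-d}|G_1|.$$
Let $\fg$ be the Lie algebra of $\cG$, a lattice in $\fl=\fg\otimes F$. Let $\fg^*\subset\fl$ be the dual lattice, with Haar probability measure $dx$. We scale the form so that $\fg^*\subseteq\fg$. For $\GL(n)$ and $\U(n)$ we use the trace form, and then $\fg^*=\fg$. We compute $\Pf$ in a basis of $\fg$ and use the maximum norm. If $x\in\fg^*$ is regular, and the nonzero elementary divisors of $\omega_x$ on $\fg$ are $\varpi^{e_1},\varpi^{e_1},\ldots,\varpi^{e_N},\varpi^{e_N}$, then
$$|\Pf(x)|=q^{-(e_1+\cdots+e_N)}.$$

Fix a closed embedding of $\cG$ in a general linear group over $\cO$. For $i\leq j\leq2i$, the map $h\mapsto h-1$ induces a $G$-equivariant isomorphism $K_i/K_j\cong\varpi^i\fg/\varpi^j\fg$. There is a $k_0\geq1$ such that for $k\geq k_0$, the exponential is an equivariant isometry from $\varpi^k\fg$ onto $K_k$, with $\exp X\equiv1+X$ modulo $\varpi^{2k-k_0}$. We take $k_0$ large enough that the scalar exponential is also an isometry on the disc of radius $q^{-k_0}$ in $\bar F$. For $\GL(n)$ in positive characteristic, $\exp X$ will stand for $1+X$.

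\subsection{Centralizers}

Let $\Delta(x)$ be the coefficient of $T^\ell$ in $\det(T-\ad x)$. It is nonzero exactly when $x$ is regular semisimple. The set
$$\cR_m=\{x\in\fg^*\ \mid\ v(\Delta(x))<m\}$$
is $G$-stable and is a union of cosets of $\varpi^m\fg^*$. By Lemma \ref{smallball},
\begin{equation}\label{badvolume}
\vol(\fg^*\setminus\cR_m)\ll q^{-m/2N}.
\end{equation}

Let $x\in\fg^*$ be regular semisimple, with centralizers $Z_x$ in $G$ and $\fz_x$ in $\fg$. The group $Z_x$ lies in a maximal torus, so it is abelian. For $k\geq k_0$ we have $Z_x\cap K_k=\exp(\varpi^k\fz_x)$, so the number $\mu(Z_x)=q^{-k\ell}[Z_x:Z_x\cap K_k]$ does not depend on $k\geq k_0$. Define
\begin{equation}\label{Ddef}
D(x)=|\Pf(x)|\,\frac{\mu(G)}{\mu(Z_x)}.
\end{equation}
Taking $k=k_0$ shows that $\mu(Z_x)\asymp1$. Thus $D(x)\asymp|\Pf(x)|$.

\begin{lemma}\label{centralizers}
There is an integer $C\geq1$, depending only on $\cG$, with the following properties. Let $x\in\fg^*$ be regular semisimple, and put $c=C(1+v(\Delta(x)))$.
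\begin{enumerate}
\item[(a)] If $j\geq c$, $X\in\fg$, and $[x,X]\in\varpi^j\fg^*$, then $X\in\fz_x+\varpi^{j-c}\fg$. In particular, $e_i\leq c$ for all $i$.
\item[(b)] If $j\geq2c$, $g\in G$, and $\Ad(g)x-x\in\varpi^j\fg^*$, then $g\in K_{j-c}Z_x$.
\item[(c)] $Z_x$ is generated by elements $z$ for which the determinant of $\Ad(z)-1$ on $\fg/\fz_x$ has valuation at most $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $v_0=v(\Delta(x))$. Write $\det(T-\ad x)=T^\ell Q(T)$ and $Q(T)=\Delta(x)+TQ_1(T)$. Since $\ad x$ is semisimple, $Q(\ad x)$ maps $\fg$ into $\fz_x$, and
\begin{equation}\label{CH}
\Delta(x)X=Q(\ad x)X-Q_1(\ad x)[x,X].
\end{equation}
As $\fg/\fz_x$ is torsion free, this proves (a).

(b) In formal coordinates on $K_1$, the map $(h,Y)\mapsto\Ad(h)(x+Y)-x$ from $K_1\times\varpi\fz_x$ to $\fg$ is given by power series over $\cO$. Its linear part is $(X,Y)\mapsto[X,x]+Y$, and by (\ref{CH}) the image of $\fg\times\fz_x$ under this linear map contains $\varpi^{v_0}\fg$. Since $j>2v_0$, Hensel's lemma gives
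$$\Ad(g)x=\Ad(h)(x+Y),\qquad\text{with } h\in K_{j-v_0},\ Y\in\varpi^{j-v_0}\fz_x.$$
The elements $x$ and $x+Y$ are conjugate and lie in one Cartan subalgebra. So $x+Y=wx$ for some $w$ in the absolute Weyl group, and it is enough to show that $w=1$.

Suppose not. The fixed space of $w$ in the real reflection representation lies in a root hyperplane. Hence some root $\alpha$ is a rational combination of the linear forms $\gamma\circ w-\gamma$, where $\gamma$ runs through the roots. In characteristic zero this gives $|\alpha(x)|\ll\max_\gamma|\gamma(Y)|\leq q^{v_0-j}$. For $\GL(n)$ the same bound holds in any characteristic, because a difference of two distinct eigenvalues of $x$ is an eigenvalue of $Y$. But $|\alpha(x)|\geq|\Delta(x)|=q^{-v_0}$, which is a contradiction if $C$ is large.

(c) Let $t_i=\exp(\varpi^ix)\in Z_x$ for $k_0\leq i\leq k_0+2N$, and let $\rho=q^{-k_0-2N-v_0}$. For each root $\alpha$ we have $|\alpha(t_i)-1|\geq\rho$, and $|\alpha(t_i)-\alpha(t_{i'})|\geq\rho$ when $i\neq i'$. Given $z\in Z_x$, each of the $2N$ roots therefore satisfies $|\alpha(zt_i)-1|<\rho$ for at most one $i$. So for some $i$, the determinants attached to $t_i$ and to $zt_i$ both have absolute value at least $\rho^{2N}$.
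\end{proof}

\subsection{Conjugacy classes of matrices}

In this subsection $\cG$ is $\GL(n)$ or $\U(n)$. In the unitary case, we multiply by a unit $\eta\in\cO'$ with $\bar\eta=-\eta$ to identify $\fg^*$ with the Hermitian matrices over $\cO'$. Every unimodular Hermitian form over $\cO'$ has an orthonormal basis. So a matrix over $\cO'$ which is self-adjoint for such a form is $\GL(n,\cO')$-conjugate to an element of $\fg^*$.

For a separable monic $f\in\cO[T]$ of degree $n$, let $h(f)$ be the number of $G$-orbits in $\fg^*$ with characteristic polynomial $f$. For $\GL(n)$, this is the number of classes of fractional ideals of $\cO[T]/(f)$, invertible or not \cite{lm}. Let $df$ be Haar probability measure on the coefficients of $f$.

\begin{lemma}\label{mass}
We have $\int_{\fg^*}D(x)^{-1}\,dx=\int h(f)\,df$.
\end{lemma}
\begin{proof}
On the regular semisimple set, the characteristic polynomial map is a submersion, and each $G$-orbit is open in its fiber. Let $\sigma$ be the measure on a fiber which is normalized by the intersections of its tangent spaces with $\fg^*$. Then $dx=|\Jac(x)|^{-1}d\sigma\,df$. The invariant measure on $G/Z_x$ normalized by $\fg/\fz_x$ has mass $\mu(G)/\mu(Z_x)$, and the orbit map has Jacobian $|\Pf(x)|^2$. By Lemma \ref{kostant}, applied over $\cO'$ in the unitary case, $|\Jac(x)|=|\Pf(x)|$. So the orbit of $x$ has measure $D(x)$ with respect to $|\Jac|^{-1}d\sigma$. The integral of $D^{-1}$ over a fiber therefore counts the orbits in it.
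\end{proof}

\begin{lemma}\label{transpose}
Let $\cG$ be $\GL(n)$ with $n\geq3$, or $\U(n)$ with $n\geq4$. Then some $x\in\fg^*$ is not $G$-conjugate to its transpose modulo $\varpi^3$.
\end{lemma}
\begin{proof}
Let $E_{ij}$ denote the matrix units. Suppose that two polynomials in a matrix $x$, with integral coefficients, are congruent modulo $\varpi^3$ to $\varpi^2E_{1i}$ and $\varpi^2E_{1j}$, where $i\neq j$. A matrix conjugating $x$ to its transpose modulo $\varpi^3$ would conjugate $(E_{1i},E_{1j})$ to $(E_{i1},E_{j1})$ modulo $\varpi$. This is impossible, since the first two matrices have the same image and the last two do not.

For $\GL(3)$, take $x=E_{12}+\varpi E_{23}$ and use $\varpi^2x$ and $\varpi x^2$. For $\U(4)$, choose $\zeta\in\cO'$ with $\zeta\not\equiv\bar\zeta$ modulo $\varpi$, and take
$$x=\begin{pmatrix}0&0&1&1\\0&\varpi\zeta&1&0\\0&0&0&0\\0&0&0&\varpi\bar\zeta\end{pmatrix},\qquad\text{which is self-adjoint for }\begin{pmatrix}0&I_2\\I_2&0\end{pmatrix}.$$
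For $k=0,1,2$, and with $0^0=1$, we have $\varpi^{2-k}x^{k+1}\equiv\varpi^2(0^kE_{13}+\bar\zeta^kE_{14}+\zeta^kE_{23})$ modulo $\varpi^3$. Since $0,\bar\zeta,\zeta$ are distinct modulo $\varpi$, suitable combinations give $\varpi^2E_{13}$ and $\varpi^2E_{14}$. For larger $n$, add an identity block to $x$ and multiply both polynomials by $1-T$.
\end{proof}

The last lemma shows that the number $1+1/N$ in Theorem \ref{integrable} cannot be replaced by an absolute constant greater than $1$.

\begin{lemma}\label{slice}
Let $F$ have characteristic zero, let $\nu=\lceil\sqrt n\,\rceil$, and let $t>0$ satisfy $t(n+1-2\nu)>n+\nu$. Then there is a $\delta>0$ such that $\int_{\cR_m}D(x)^{-t}dx\geq q^{\delta m}$ for all large $m$.
\end{lemma}
\begin{proof}
Choose a nilpotent $x_0\in\fg^*$ with at most $\nu$ Jordan blocks, each of size at most $\nu$. This is possible in the unitary case too, because a nilpotent Jordan block is self-adjoint for the antidiagonal form. The centralizer of $x_0$ has dimension at most $n\nu$.

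Complete $x_0$ to an $\mathfrak{sl}_2$-triple $(x_0,h_0,y_0)$ in $\fl$, and let $n_i$ be the highest weights of the irreducible summands of $\fl$. The Slodowy slice $S=x_0+\ker(\ad y_0)$ has coordinates of weights $w_i=n_i+2$, for which an invariant of degree $k$ restricts to a weighted homogeneous polynomial of weight $2k$ \cite[Section 7.4]{slo}. We have
$$w_i\leq2\nu\qquad\text{and}\qquad\sum_iw_i\leq n^2+n\nu.$$
So every $n\times n$ minor of the Jacobian matrix of $(p_1,\ldots,p_n)|_S$ is weighted homogeneous of weight at least $n(n+1)-2n\nu$.

Let $X$ range over a complement of the centralizer of $x_0$. Near $(0,x_0)$, the map $(X,s)\mapsto\Ad(\exp X)s$ is an analytic isomorphism onto a neighborhood of $x_0$ in $\fg^*$, and in these coordinates the invariants depend only on $s$. Choose a nonempty compact open $V\subset S$ on which $\Delta$ does not vanish. Let $V_j$ be obtained from $V$ by multiplying the $i$th coordinate by $\varpi^{jw_i}$. For large $j$, the points with $s\in V_j$ and with $X$ in a fixed small ball form a set of volume $\gg q^{-jn(n+\nu)}$. On this set,
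$$v(\Delta)\ll j\qquad\text{and}\qquad D\asymp|\Jac|\ll q^{-jn(n+1-2\nu)}.$$
The set lies in $\cR_m$ for some $j\asymp m$, and the result follows.
\end{proof}

\section{Character sums}\label{sums}

We now evaluate $\sum_{\chi\in\Irr(G_r)}\chi$. The characters which lie over sufficiently regular elements are treated exactly in Theorem \ref{degrees}, and the others are bounded in Lemmas \ref{tailzero} and \ref{tailGL}.

\subsection{Characters over regular semisimple elements}

Fix an additive character $\psi$ of $F$ which is trivial on $\cO$ and not on $\varpi^{-1}\cO$. The subgroup $A=K_{\lceil r/2\rceil}/K_r$ of $G_r$ is normal and abelian. Its characters are
$$\psi_x(1+X)=\psi(\varpi^{-r}\langle x,X\rangle),\qquad x\in\fg^*/\varpi^{\lfloor r/2\rfloor}\fg^*.$$
We set $\psi_x(g)=0$ for $g\in G_r\setminus A$. Let $\cS\subseteq\fg^*$ be a $G$-stable union of cosets of $\varpi^{\lfloor r/2\rfloor}\fg^*$, and let $\Irr(\cS)$ be the set of $\chi\in\Irr(G_r)$ which lie over some $\psi_x$ with $x\in\cS$. Inducing the sum of these $\psi_x$ to $G_r$ gives
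\begin{equation}\label{block}
\sum_{\chi\in\Irr(\cS)}\chi(1)\chi(g)=|G_r|\int_\cS\psi_x(g)\,dx.
\end{equation}

Let $\epsilon=1/(30C)$, with $C$ as in Lemma \ref{centralizers}. For general linear and unitary groups, the characters over $\psi_x$ have been studied in detail when $x$ is regular modulo $\varpi$ \cite{hill,kos,ss}. The next proof uses the same kind of Clifford theory, but allows $x$ to be nonregular modulo a growing power of $\varpi$.

\begin{theorem}\label{degrees}
Let $r$ be sufficiently large in terms of $\cG$, let $m\leq\epsilon r$, and let $x\in\cR_m$. Then every irreducible character of $G_r$ over $\psi_x$ has degree $q^{rN}D(x)$.
\end{theorem}
\begin{proof}
The number $c$ in Lemma \ref{centralizers} is at most $r/30$. Let $k=\lceil2r/5\rceil$. For large $r$,
\begin{equation}\label{ranges}
3k\geq r+k_0,\qquad r-k-2c\geq\lceil r/2\rceil,\qquad\lfloor r/2\rfloor-c\geq k.
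\end{equation}
Put $P=K_k/K_r$ and $B=K_{r-k}/K_r$, so that $B\subseteq A\subseteq P$. Let $Z$ be the image of $Z_x$ in $G_r$. Given $\chi$ over $\psi_x$, choose $\theta\in\Irr(P)$ under $\chi$ and over $\psi_x$, and let $(\pi,V)$ be a unitary representation affording $\theta$.

We first find $\theta(1)$. The group $B$ is central in $P$, and $1+\varpi^kX\mapsto X$ identifies $P/B$ with $\fg/\varpi^{r-2k}\fg$. If $h,h'\in P$ correspond to $X,X'$, then
$$\psi_x([h,h'])=\psi(\varpi^{2k-r}\omega_x(X,X')).$$
Let $P_0\supseteq B$ be the radical of this pairing. Then $P_0$ acts on $V$ by a linear character $\phi$, which agrees with $\psi_x$ on $P_0\cap A$, and $\theta$ vanishes outside $P_0$. Since all $e_i\leq c\leq r-2k$,
\begin{equation}\label{thetadegree}
\theta(1)=[P:P_0]^{1/2}=q^{N(r-2k)}|\Pf(x)|.
\end{equation}

Next we find the stabilizer of $\theta$. By (\ref{ranges}), the image of $Z\cap P$ in $P/B$ is the image of $\fz_x$. So $Z\cap P\subseteq P_0$, and Lemma \ref{centralizers}(a) with (\ref{ranges}) gives $P_0=(Z\cap P)(P_0\cap A)$. The group $Z$ is abelian and fixes $\psi_x$. It therefore normalizes $P_0$ and fixes $\phi$, and so it fixes $\theta$. Conversely, an element fixing $\theta$ carries $\psi_x$ to a $P$-conjugate of $\psi_x$, and so lies in $ZP$ by Lemma \ref{centralizers}(b) and (\ref{ranges}). Thus the stabilizer is $ZP$.

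We claim that $\theta$ extends to $ZP$. For $z\in Z$, choose a unitary operator $S_z$ on $V$ with $S_z\pi(h)S_z^{-1}=\pi(zhz^{-1})$ for $h\in P$. By Schur's lemma, any two of the $S_z$ commute up to a scalar. The operators $\pi(h)$, for $h$ in a transversal of $P/P_0$, form a basis of $\mathrm{End}(V)$. Taking the trace of conjugation by $S_z$ in this basis gives
\begin{equation}\label{trace}
|\tr S_z|^2=\sum_{hP_0\text{ fixed by }z}\phi(h^{-1}zhz^{-1}).
\end{equation}
Let $z$ be one of the generators in Lemma \ref{centralizers}(c), and let $X$ correspond to an element of a fixed coset. Then $(\Ad(z)-1)X\in\fz_x+\varpi^{r-2k-c}\fg$, and so $X\in\fz_x+\varpi^{r-2k-2c}\fg$. By (\ref{ranges}), the coset has a representative $h\in A$. Its term in (\ref{trace}) is $\psi_x(h^{-1}zhz^{-1})=1$. Hence $\tr S_z\neq0$. An operator of nonzero trace is not conjugate to any other multiple of itself, so $S_z$ commutes with every $S_{z'}$. As these $z$ generate $Z$, all of the $S_z$ commute.

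The nonzero multiples of the $S_z$ thus form an abelian extension of $Z$ by $\CC^\times$, which $\pi$ splits over $Z\cap P$. Since $\CC^\times$ is divisible, the splitting extends to $Z$. With the $S_z$ normalized by this splitting, $zh\mapsto S_z\pi(h)$ extends $\pi$ to $ZP$, as claimed.

Since $ZP/P$ is abelian, every irreducible character of $ZP$ over $\theta$ is now an extension of $\theta$. The Clifford correspondence gives $\chi(1)=[G_r:ZP]\,\theta(1)$. Finally, $[G_r:ZP]=q^{2Nk}\mu(G)/\mu(Z_x)$, and the result follows from (\ref{thetadegree}).
\end{proof}

In particular, $D$ is constant on each coset of $\varpi^{\lfloor r/2\rfloor}\fg^*$ in $\cR_m$. Let $r$ and $m$ be as in Theorem \ref{degrees}, and let $\cS\subseteq\cR_m$ be as in (\ref{block}). Applying (\ref{block}) to the level sets of $D$, we obtain, for every real $s$,
\begin{equation}\label{exact}
\sum_{\chi\in\Irr(\cS)}\chi(1)^{s-1}\chi(g)=|G_r|\,q^{rN(s-2)}\int_\cS D(x)^{s-2}\psi_x(g)\,dx.
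\end{equation}

\subsection{The remaining characters}

In characteristic zero we use the orbit method \cite{howe,jz}, in a form which is valid for every prime \cite[Section 2]{bs}. A Lie algebra $\fh$, free of finite rank over $\ZZ_p$, is \emph{uniform} if $[\fh,\fh]\subseteq2p\fh$.

\begin{theorem}[Howe, Jaikin-Zapirain, Boyarchenko--Sabitova]\label{orbitmethod}
Let $\fh$ be uniform, and let $\theta$ be a continuous irreducible character of $H=\exp\fh$. Then the restriction of $\theta\circ\exp$ to $2\fh$ is a multiple of the sum of a single $H$-orbit of characters of the additive group $2\fh$.
\end{theorem}

The passage from orbits to integrals of Pfaffians in the next proof is the one used for representation zeta functions in \cite{jz,akov1}.

\begin{lemma}\label{tailzero}
Let $F$ have characteristic zero, and let $s>1-1/N$. There is a $\delta>0$ such that for large $r$ and $m\leq\epsilon r$,
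$$\int_{\fg^*\setminus\cR_m}D(x)^{s-2}\,dx\ll q^{-\delta m}\qquad\text{and}\qquad\sum_{\chi\notin\Irr(\cR_m)}\chi(1)^s\ll|G_r|\,q^{rN(s-2)}q^{-\delta m}.$$
\end{lemma}
\begin{proof}
The first bound follows from Theorem \ref{integrable}, (\ref{badvolume}), and H\"older's inequality.

For the second, fix a large $k_1\geq k_0$ and apply Theorem \ref{orbitmethod} with $2\fh=\varpi^{k_1}\fg$. By Clifford's theorem, each $\chi\in\Irr(G_r)$ determines a $G$-orbit $\Omega_\chi\subseteq\fg^*/\varpi^{r-k_1}\fg^*$ such that
$$\chi(\exp X)=\frac{\chi(1)}{|\Omega_\chi|}\sum_{x\in\Omega_\chi}\psi(\varpi^{-r}\langle x,X\rangle)\qquad\text{for }X\in\varpi^{k_1}\fg.$$
Restricting to $K_{r-m}$ shows that $\chi\in\Irr(\cR_m)$ exactly when $\Omega_\chi$ lies in the image of $\cR_m$. Taking Fourier coefficients of the regular character shows that for each orbit $\Omega$,
\begin{equation}\label{plancherel}
\sum_{\chi:\ \Omega_\chi=\Omega}\chi(1)^2=|G_r|\vol(\Omega),
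\end{equation}
where $\vol(\Omega)$ is the volume of the preimage of $\Omega$ in $\fg^*$.

The inner product of $\chi|_{K_{k_1}}$ with itself is $\chi(1)^2/|\Omega_\chi|$, and it lies between $1$ and $|G_{k_1}|$. So $\chi(1)^2\asymp|\Omega_\chi|$. Let $x\in\fg^*$ lift an element of $\Omega_\chi$. For $X\in\varpi^{k_1}\fg$, the operator $(e^{\ad X}-1)/\ad X$ is invertible on $\fg^*$. So $\exp X$ fixes the class of $x$ if and only if $[X,x]\in\varpi^{r-k_1}\fg^*$. If $x$ is regular, the $K_{k_1}$-orbit of this class thus has $\prod_iq^{2\max(0,\,r-2k_1-e_i)}$ elements. Regular lifts exist, and we conclude that for every lift $x$,
$$q^{rN}|\Pf(x)|\ll\chi(1)\ll q^{rN}.$$
Now write $\chi(1)^s=\chi(1)^2\chi(1)^{s-2}$ and use (\ref{plancherel}). The second bound follows from the first when $s\leq2$, and from (\ref{badvolume}) when $s\geq2$.
\end{proof}

For $\GL(n)$, degenerate Gelfand--Graev characters replace both the orbit method and resolution of singularities.

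\begin{lemma}\label{tailGL}
Let $\cG=\GL(n)$, with $F$ of any characteristic. Then the conclusions of Lemma \ref{tailzero} hold for $s=1$.
\end{lemma}
\begin{proof}
Let $R=\cO/\varpi^r$, and let $U\subset G_r$ be the upper unitriangular group, of order $q^{rN}$. For $a\in\{0,\ldots,r\}^{n-1}$, define
$$\lambda_a(u)=\psi\Big(\sum_i\varpi^{a_i-r}u_{i,i+1}\Big)\qquad\text{and}\qquad\Gamma_a=\Ind_U^{G_r}(\lambda_a).$$
Every irreducible character of $G_r$ occurs in some $\Gamma_a$, by the argument which is standard over fields (see \cite{zel}). Indeed, let $M_n=\GL(n-1,R)\ltimes R^{n-1}$ be the subgroup with last row $(0,\ldots,0,1)$. In a nonzero representation of $M_n$, some character of $R^{n-1}$ occurs. After conjugation, we may take it to be given by a row vector $(0,\ldots,0,\varpi^{a_{n-1}})$. Its eigenspace is a nonzero representation of $M_{n-1}$. By induction on $n$, it contains a $\lambda_a$-eigenvector for some $a$.

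Let $\fb$ be the set of upper triangular matrices over $\cO$, and let $f_a=\sum_i\varpi^{a_i}E_{i+1,i}$. The characters of $A$ which agree with $\lambda_a$ on $U\cap A$ are the $\psi_x$ with $x\in f_a+\fb$. By Mackey's formula, the constituents outside $\Irr(\cR_m)$ account for the proportion
$$\vol\{y\in\fb\ \mid\ v(\Delta(f_a+y))\geq m\}$$
of the degree of $\Gamma_a$. The part of top degree of $\Delta(f_a+y)$ is $\Delta(y)$. So by Lemma \ref{smallball} this proportion is $O(q^{-m/2N})$, uniformly in $a$. Hence
\begin{equation}\label{cover}
\sum_{\chi\notin\Irr(\cR_m)}\chi(1)\ll(r+1)^{n-1}q^{-m/2N}\,|G_r|\,q^{-rN}.
\end{equation}
Apply (\ref{cover}) with $r\asymp m$ chosen so that $m+1\leq\epsilon r$, and compare it with (\ref{exact}) for $\cS=\cR_{m+1}\setminus\cR_m$. This gives $\int_\cS D^{-1}\ll m^{n-1}q^{-m/2N}$, and summing over $m$ proves the first bound. For the second, put $m'=\lfloor\epsilon r\rfloor$. The characters outside $\Irr(\cR_{m'})$ are bounded by (\ref{cover}), and those in $\Irr(\cR_{m'}\setminus\cR_m)$ by (\ref{exact}) and the first bound.
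\end{proof}

\subsection{Values of the full character sum}

\begin{theorem}\label{main}
Let $\cG$ be a smooth affine group scheme over $\cO$ whose generic fiber is connected reductive, of dimension $d$ and rank $\ell=d-2N<d$. Assume that $\cO$ has characteristic zero or that $\cG=\GL(n)$. Then $D^{-1}$ is integrable on $\fg^*$, and there is a $\delta>0$ such that for all $r\geq1$ and all $g\in G_r=\cG(\cO/\varpi^r)$,
$$\sum_{\chi\in\Irr(G_r)}\chi(g)=\frac{|G_r|}{q^{rN}}\left(\int_{\fg^*}\frac{\psi_x(g)}{D(x)}\,dx+O(q^{-\delta r})\right).$$
In particular,
$$\sum_{\chi\in\Irr(G_r)}\chi(1)=q^{r(d+\ell)/2}\left(\int_{\fg^*}\frac{\mu(Z_x)}{|\Pf(x)|}\,dx+O(q^{-\delta r})\right).$$
\end{theorem}
\begin{proof}
Integrability follows from Lemma \ref{tailzero} or Lemma \ref{tailGL}, since $D$ takes finitely many values on each $\cR_m$. We may assume that $r$ is large. Let $m=\lfloor\epsilon r\rfloor$. By (\ref{exact}) with $s=1$, the characters in $\Irr(\cR_m)$ contribute exactly the part of the integral over $\cR_m$. We have $|\chi(g)|\leq\chi(1)$ and $|\psi_x(g)|\leq1$, so the same lemmas bound both the remaining characters and the remaining part of the integral. The second formula follows from (\ref{Ddef}) and $|G_r|=\mu(G)q^{rd}$.
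\end{proof}

For general linear and unitary groups, Lemma \ref{mass} gives the constant an arithmetic meaning.

\begin{corollary}\label{classnumber}
Let $\cG=\GL(n)$, or let $\cG=\U(n)$ with $\cO$ of characteristic zero. Then the mean class number $\bar h=\int h(f)\,df$ is finite, and
$$\sum_{\chi\in\Irr(G_r)}\chi(1)=\big(\bar h+O(q^{-\delta r})\big)\,q^{rn(n+1)/2}\prod_{i=1}^n\big(1-(\pm q)^{-i}\big),$$
where the sign is $+$ for $\GL(n)$ and $-$ for $\U(n)$.
\end{corollary}

\noindent
{\bf Remark.} The covering of $\Irr(G_r)$ by the $\Gamma_a$ involves no implied constants. With the Chinese remainder theorem, it shows that for every modulus $M$ the degree sum of $\GL(n,\ZZ/M)$ is at most $\tau(M)^{n-1}M^{n(n+1)/2}$, where $\tau(M)$ is the number of divisors of $M$.

\section{Probabilities and Frobenius--Schur indicators}\label{probs}

The function $D$ has a probabilistic meaning. The \emph{Plancherel measure} of $G_r$ gives the character $\chi$ probability $\chi(1)^2/|G_r|$.

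\begin{corollary}\label{law}
Let $\chi$ be chosen from the Plancherel measure of $G_r$, and let $x$ be uniform in $\fg^*$. The laws of $q^{-rN}\chi(1)$ and $D(x)$ are at total variation distance $O(q^{-\delta r})$, for some $\delta>0$.
\end{corollary}
\begin{proof}
By (\ref{block}), we may couple $\chi$ and $x$ so that $\chi$ lies over $\psi_x$. For large $r$, Theorem \ref{degrees} shows that the two quantities are equal whenever $x\in\cR_{\lfloor\epsilon r\rfloor}$. Now use (\ref{badvolume}).
\end{proof}

At the identity, Theorem \ref{main} says that the mean of $q^{rN}/\chi(1)$ converges to the mean of $1/D(x)$. No higher power of $q^{rN}/\chi(1)$ has a bounded mean in every rank.

\begin{theorem}\label{moments}
Let $\cO$ have characteristic zero.

\noindent $\mathrm{(i)}$ If $s>1-1/N$, then for some $\delta>0$,
$$\sum_{\chi\in\Irr(G_r)}\chi(1)^s=\mu(G)\,q^{r(\ell+sN)}\left(\int_{\fg^*}D(x)^{s-2}\,dx+O(q^{-\delta r})\right).$$

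\noindent $\mathrm{(ii)}$ Let $s<1$, and let $\cG$ be $\GL(n)$ or $\U(n)$, with $n$ sufficiently large in terms of $s$ alone. Then for some $\delta>0$ and all large $r$,
$$\sum_{\chi\in\Irr(G_r)}\chi(1)^s\geq q^{r(\ell+sN+\delta)}.$$
\end{theorem}
\begin{proof}
Use (\ref{exact}) with $g=1$ and $\cS=\cR_{\lfloor\epsilon r\rfloor}$. Part (i) then follows from Lemma \ref{tailzero}. Part (ii) follows from Lemma \ref{slice} with $t=2-s>1$, since $(n+\nu)/(n+1-2\nu)\to1$ as $n\to\infty$.
\end{proof}

For $s=0$, part (ii) says that the number of conjugacy classes exceeds $q^{rn}$ by an exponentially growing factor. A related phenomenon for jets of commuting matrices was found by Sethuraman and \v Sivic \cite{sesi}.

We close by returning to symmetric matrices. Let $\cG$ be $\GL(n)$ or $\U(n)$, and let $\iota$ be the transpose inverse automorphism of $G_r$. Kawanaka and Matsuyama \cite{km} attach to each $\chi\in\Irr(G_r)$ a twisted Frobenius--Schur indicator $\varepsilon_\iota(\chi)\in\{0,1,-1\}$. It is nonzero exactly when $\chi$ is invariant under transposition, and
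\begin{equation}\label{FS}
\sum_{\chi\in\Irr(G_r)}\varepsilon_\iota(\chi)\chi(1)=\big|\{g\in G_r\ \mid\ g\text{ symmetric}\}\big|.
\end{equation}

\begin{corollary}\label{symmetric}
Let $\cG$ be as in Corollary \ref{classnumber}. Then the limit
$$\lim_{r\to\infty}\frac{\sum_{\chi\in\Irr(G_r)}\chi(1)}{\big|\{g\in G_r\ \mid\ g\text{ symmetric}\}\big|}$$
exists, is finite, and is at least $1$. It is greater than $1$ for $\GL(n)$ with $n\geq3$, and for $\U(n)$ with $n\geq4$.
\end{corollary}
\begin{proof}
The symmetric elements form a smooth $\cO$-scheme of relative dimension $n(n+1)/2$. In the unitary case this can be checked over $\cO'$, where the scheme becomes that of invertible symmetric matrices. So the denominator is a positive constant times $q^{rn(n+1)/2}$. The limit exists and is finite by Corollary \ref{classnumber}, and it is at least $1$ by (\ref{FS}).

Now let $n$ be in the stated range. By Lemma \ref{transpose}, the elements of $\fg^*$ which are not conjugate to their transposes modulo $\varpi^3$ form a nonempty open set. Its intersection $\cS$ with $\cR_m$ is nonempty for some fixed $m$. Transposition carries $\psi_x$ to the character attached to the transpose of $x$. So for large $r$, every $\chi\in\Irr(\cS)$ has $\varepsilon_\iota(\chi)=0$. By (\ref{FS}) and (\ref{exact}), the numerator exceeds the denominator by at least $|G_r|q^{-rN}\int_\cS D^{-1}$. This is a positive constant times $q^{rn(n+1)/2}$.
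\end{proof}

The condition $n\geq4$ cannot be weakened, since the ratio for $\U(3)$ equals $1$ for all $r$ when the residue characteristic is large \cite[Remark 1.3]{akov2}.

\end{document}
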